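\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{A short proof of Ringel's conjecture in quasirandom graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keevash and Staden showed that a dense quasirandom graph on $n$ vertices decomposes into $n$ copies of any tree of the appropriate size. We give a simpler proof. Its approximate step is a single hypergraph matching, and its exact step uses bipartite matchings and local exchanges in place of design theory.
\end{abstract}

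\section{Introduction}

In 1963 Ringel \cite{Ri} conjectured that every tree with $r$ edges decomposes $K_{2r+1}$. Our subject is the extension of this statement to quasirandom graphs. A graph with $n$ vertices and $p\binom n2$ edges has \emph{density} $p$. It is \emph{$(\xi,s)$-typical} if any $j\le s$ vertices have $((1\pm\xi)p)^jn$ common neighbours. We prove the following theorem, which Keevash and Staden \cite{KS} obtained with $2^{50\cdot 8^3}$ in place of $8$.

\begin{theo}\label{main}
For every $p>0$ there are $\xi>0$ and $n_0$ with the following property. If $G$ is a $(\xi,8)$-typical graph of density $p$ on $n\ge n_0$ vertices, and $T$ is a tree with $r=p(n-1)/2$ edges, then $G$ decomposes into $n$ copies of $T$.
\end{theo}

Ringel's conjecture was proved for large trees of bounded degree by Joos, Kim, K\"uhn and Osthus \cite{JKKO}. For all large trees it was proved by Montgomery, Pokrovskiy and Sudakov \cite{MPS}, using the cyclic symmetry of the complete graph, and independently in \cite{KS}. For trees of maximum degree at most $cn/\log n$, Theorem \ref{main} also follows from a general packing theorem of Allen, B\"ottcher, Clemens, Hladk\'y, Piguet and Taraz \cite{ABCHPT}, which builds on \cite{ABCT}. Both \cite{KS} and \cite{ABCHPT} treat trees with few leaves by Keevash's results on designs \cite{K2}. We know of no earlier proof of the full theorem other than that in \cite{KS}.

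Our proof is simpler in three respects. First, the approximate step of \cite{KS} uses a sequence of hypergraph matchings, each of which must keep the later ones quasirandom. We cut the tree into bounded pieces and use one matching, whose hypotheses follow from a computation of expectations. Second, one random labelling serves both to allocate the edges at vertices of high degree and to complete large stars. Third, for trees with few leaves, two elementary exchanges replace the design theorem and the interval structure that prepares for it. The only substantial result we quote is the hypergraph matching theorem of Ehard, Glock and Joos \cite{EGJ}, a stronger form of which is used in \cite{KS}. We also use the existence of bounded degree expanders.

Several ideas are borrowed. The case distinction is close to those in \cite{KS,MPS}. From \cite{KS} we take the embedding of a tree vertex in all copies by a perfect matching, the use of shifted blocks, and the correction of parity by a leaf. Our labels develop the random partition used there for large stars. For small stars we follow the method of \cite{ABCT}, as does \cite{KS}. Lemma \ref{round} is a version of Kahn's reserve method \cite{Ka}; compare the nibble with reserves of Delcourt and Postle \cite{DP}. Our exchange along a wheel is related to the transformers of \cite{BKLO}, and the idea of arranging switches along a sparse template comes from Montgomery's distributive absorption \cite{Mo}.

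\subsection{Notation}

We identify a graph with its edge set, and put $V=V(G)$ and $D=n^{0.9}$. The copies of $T$ are indexed by a set $W$ of size $n$, and $\phi_w$ is the embedding of copy $w$. A \emph{place} is an element $(w,y)$ of $W\times V$. Thus a packing must use each edge and each place at most once.

We write $a\ll b$ if $a$ is sufficiently small in terms of $b$. Constants in $O(\cdot)$ depend only on $p$, while those in $O_*(\cdot)$ may depend on all parameters except $n$. An event holds \emph{whp} if it fails with probability at most $\exp(-n^{c})$ for some constant $c>0$. We intersect polynomially many such events without comment.

\section{Proof overview and setup}

We first embed a small \emph{core} $S\subseteq V(T)$ whose deletion leaves components of bounded size. Each vertex of $G$ plays each vertex of $S$ exactly once, which spreads the large degrees evenly.

If $T$ has many leaves, we set some of them aside. For each remaining component and each copy we describe a random embedding, such that every edge and place is used less than once in expectation. A rounding lemma turns these random embeddings into a packing (Section \ref{sec:approx}). We then distribute the unused edges among the missing leaves (Sections \ref{sec:small} and \ref{sec:large}).

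If $T$ has few leaves, the components are paths. Here we allow their lengths to vary. This makes it easy to insert a short cycle of unused edges into the paths through a common neighbour of its vertices. Once all edges are used, we correct the lengths by letting pairs of paths trade the two routes around a triangle (Section \ref{sec:paths}).

\subsection{Preliminaries}

We use Chernoff's bounds, for sums of bounded independent variables and for the hypergeometric distribution. We also use McDiarmid's inequality: if changing the $i$th of some independent variables changes $f$ by at most $c_i$, then $\PP(|f-\EE f|>t)\le2\exp(-2t^2/\sum c_i^2)$. The usual proof of Chernoff's bound gives the following sequential form. If $X_i\in[0,b]$ are revealed in turn, and their expectations given the past always sum to at most $\mu$, then
\begin{equation}\label{seq}
\PP\Big(\sum X_i>2\mu\Big)\le e^{-\mu/3b}.
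\end{equation}

\begin{lemma}\label{mix}
Suppose that in a bipartite graph with parts $X,Y$, each vertex of $X$ has $(d\pm\gamma)|Y|$ neighbours, where $d\in[0,1]$, and all but $\gamma|X|^2$ ordered pairs in $X$ have $(d^2\pm\gamma)|Y|$ common neighbours. Then any $X'\subseteq X$ and $Y'\subseteq Y$ are joined by $d|X'||Y'|\pm2\sqrt\gamma|X||Y|$ edges.
\end{lemma}

\begin{proof}
Expanding the square gives $\sum_{y\in Y}(|N(y)\cap X'|-d|X'|)^2\le4\gamma|X|^2|Y|$. Now apply Cauchy--Schwarz.
\end{proof}

A bipartite graph with parts of size $m$ is \emph{$\kappa$-robust} if its minimum degree is at least $10\kappa m$, and any two sets of size at least $\kappa m$ in opposite parts are joined by at least $\kappa^4m^2$ edges.

\begin{lemma}\label{hall}
Let $1/m\ll\kappa\le1/20$, and let $B$ be $\kappa$-robust with parts of size $m$. Suppose that a subgraph of maximum degree at most $\kappa^5m$ is forbidden, and that each edge is declared to conflict with at most two others. Then $B$ has a random perfect matching, free of forbidden edges and conflicts, that contains each edge with probability at most $1/(\kappa^5m)$.
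\end{lemma}

\begin{proof}
Independently delete a random member of each conflicting pair. Each edge survives with probability at least $1/4$. By McDiarmid's inequality, some outcome has minimum degree at least $2\kappa m$ and at least $\kappa^4m^2/5$ edges between any two sets as above. Delete the forbidden edges and any fewer than $\kappa^5m$ perfect matchings. The minimum degree is still at least $\kappa m$, and any two such sets are still joined, so Hall's condition holds. Hence we can find $\lceil\kappa^5m\rceil$ disjoint perfect matchings, and we choose one uniformly.
\end{proof}

The next results concern a finite set of \emph{tasks}. Each task $a$ has a random \emph{option} $X_a$, and each option uses a set of at most $k$ \emph{resources}. We write $b\in X_a$ if $X_a$ uses $b$. The \emph{load} of $b$ is $\lambda(b)=\sum_a\PP(b\in X_a)$, and the \emph{joint load} of distinct $b,b'$ is $\sum_a\PP(b,b'\in X_a)$. A \emph{selection} is a choice of one possible option for every task such that no resource is used twice.

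\begin{lemma}\label{lll}
If all loads are at most $1/8k$ then there is a selection.
\end{lemma}

\begin{proof}
Sample the options independently, and let $E_{aa'}$ be the event that $X_a$ and $X_{a'}$ share a resource. For each $a$ we have $\sum_{a'\ne a}\PP(E_{aa'})\le\sum_b\PP(b\in X_a)\lambda(b)\le1/8$. So each event has probability at most $1/8$, and the events that share a task with it have total probability at most $1/4$. Under these conditions the asymmetric local lemma \cite{MR} shows that all the events can be avoided.
\end{proof}

\begin{theo}[Ehard, Glock and Joos {\cite[Theorem 1.2]{EGJ}}]\label{egj}
Let $k\ge2$, $c=1/100k^2$ and $1/\Delta\ll1/k$. Let $\mathcal H$ be a $k$-uniform hypergraph with degrees at most $\Delta$, codegrees at most $\sqrt\Delta$ and at most $\exp(\Delta^{c^2})$ edges. Take at most $\exp(\Delta^{c^2})$ weight functions $\omega:\mathcal H\to[0,\infty)$, each with total weight $\omega(\mathcal H)\ge\Delta^{3/2}\max\omega$. Then some matching $M$ has $\omega(M)=(1\pm\Delta^{-c})\omega(\mathcal H)/\Delta$ for all of them.
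\end{theo}

A \emph{test} is a function $\psi$ from options to $[0,k]$. Its \emph{mean} is $\sum_a\EE\psi(X_a)$, and its \emph{value} on a selection is its sum over the chosen options.

\begin{lemma}\label{round}
Let $1/n\ll\eta,1/k$, and suppose there are at most $n^3$ tasks, resources and tests. Suppose that all loads are at most $1-\eta$, and that all joint loads and all probabilities $\PP(b\in X_a)$ are at most $n^{-0.05}$. Then there is a selection on which each test, of mean $\mu$ say, has value at least $(1-\eta)\mu-n^{0.01}$.
\end{lemma}

\begin{proof}
Ignore the tests with $\mu<n^{0.01}$. Let $B$ contain each resource independently with probability $\zeta=\eta/10k$. Then whp $B$ has the following properties.
\begin{itemize}
\item Each $X_a$ avoids $B$ with probability at least $1-2k\zeta$, and uses only resources of $B$ with probability at least $\zeta^k/2$.
\item For each test, the options avoiding $B$ contribute at least $(1-2k\zeta)\mu$ to its mean.
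\end{itemize}
Indeed, McDiarmid's inequality applies with $\sum c_i^2\le kn^{-0.05}$ for the first property and $\sum c_i^2\le k^2\mu$ for the second. Fix such a set $B$.

For each task $a$, take $\Delta=\lceil n^{0.01}\rceil$ independent samples of $X_a$ conditioned on avoiding $B$. Each sample gives an edge of a $(k+2)$-uniform hypergraph $\mathcal H$, consisting of $a$, the resources used, and new private vertices. Tasks have degree $\Delta$. By Chernoff's bounds, whp all other degrees are at most $\Delta$, all codegrees are at most $\sqrt\Delta$, and each test has total weight at least $(1-\eta/2)\Delta\mu$.

Apply Theorem \ref{egj} to the tests and, for each $b$ with $\lambda(b)\ge n^{-0.02}$, to the function giving weight $\PP(b\in X_a)$ to every edge containing $a$. The resulting matching already gives the tests their required values. Moreover, the tasks that it misses contribute $o(1)$ to each $\lambda(b)$. Condition their options on using only resources of $B$. This multiplies their loads by at most $2\zeta^{-k}$, so Lemma \ref{lll} completes the selection.
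\end{proof}

\subsection{Tree partition}

Fix constants
\[1/n\ll\xi\ll\gamma_3\ll\eps_3\ll\gamma_2\ll\eps_2\ll\gamma_1\ll\eps_1\ll p,\]
and root $T$ at a vertex that is not a leaf. We are in \emph{Case P} if $T$ has at most $2\eps_1n$ leaves. Given $S\subseteq V(T)$, let $d_b$ be the number of children of $b$ outside $S$. Call $b$ a \emph{hub} if $d_b>D$. The set $H$ of hubs has size at most $n^{0.1}$.

\begin{lemma}\label{tree}
Outside Case P, there are $i\in\{1,2,3\}$, a set $S$ containing the root, and a set $\Lambda$ of $\ell$ leaves outside $S$ such that the following hold with $\eps=\eps_i$, $\gamma=\gamma_i$ and $K=\lceil10/\gamma^2\rceil$.
\begin{enumerate}
\item $|S|\le\gamma^2n$, and the components of $T-S$ have at most $K$ vertices.
\item $S$ contains the hubs and their parents. No path of length $2$ or $3$ has its ends in $S$ and its interior outside $S$.
\item One of the following cases occurs.

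\emph{Case M:} $\ell=\lceil\eps n\rceil$, and the leaves in $\Lambda$ have distinct parents, all outside $S$.

\emph{Case S:} $\ell=\lceil\eps n\rceil$, the parents of $\Lambda$ lie in $S$, and there are no hubs.

\emph{Case L:} $\ell\ge\eps n$, and $\Lambda$ is the set of all children of hubs outside $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a vertex \emph{big} if its degree exceeds $D$, and call a leaf \emph{heavy} if its parent is adjacent to more than $D$ leaves. If at least $2\eps_3n$ vertices are parents of leaves, let $i=3$. Otherwise let $i=2$ if there are at least $\eps_2n$ heavy leaves, and $i=1$ if not.

Repeatedly take a lowest vertex whose remaining subtree has more than $K$ vertices, put it in $S$, and discard that subtree. This selects at most $n/K$ vertices. Add the root, the big vertices and their parents. If $i\le2$, add all parents of leaves and all non-leaf neighbours of big vertices. There are $O(\eps_3n)$ of these: the tree $T'$ obtained by deleting the leaves of $T$ has fewer than $2\eps_3n$ leaves, so $\sum_v\max(\deg_{T'}(v)-2,0)\le2\eps_3n$. If $i=1$, also add the heavy leaves. So far $|S|\le\gamma^2n/3$.

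While some path violates (ii), add its interior to $S$. Each such step reduces the number of components of $T[S]$, so $|S|$ at most triples. Now (i) and (ii) hold, and the only leaves in $S$ are the heavy ones when $i=1$. If $i=3$ we obtain Case M. If $i\le2$ then the children of big vertices outside $S$ are all leaves. So $i=2$ gives Case L, with $\Lambda$ the set of heavy leaves, and $i=1$ gives Case S.
\end{proof}

\subsection{Embedding the core}

Let $m=\lfloor\sqrt n\rfloor$ and $W=\mathbb Z_n$. Using a random bijection, identify $V$ with $\mathbb Z_n$ so that any $j\le2$ vertices have $(p^j\pm4\xi)|I|$ common neighbours in every interval $I$ of size $m$ or $m+1$. By Lemma \ref{mix}, adjacency in $G$ defines a $(p/20)$-robust bipartite graph between any two such intervals of equal size. Partition $\mathbb Z_n$ into intervals of these sizes, called \emph{blocks}.

\begin{lemma}\label{core}
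Let $1/n\ll\gamma\ll p$ and $H\subseteq S\subseteq V(T)$, with $|H|\le n^{0.1}$ and $|S|\le\gamma^2n$. Let $d_b\in[0,D]$, for $b\in S\sm H$, have sum at most $n$. Then there are edge-disjoint embeddings $(\phi_w:w\in W)$ of $T[S]$ in $G$ with the following properties.
\begin{enumerate}
\item For all $a\in S$ and $x\in V$ there is exactly one $w=w_a(x)$ with $\phi_w(a)=x$.
\item If $a\in H$ then $\phi_w(a)$ lies in the block of $w$. Otherwise $\phi_w(a)-w\in[2m,4\gamma n]$.
\item If $H\ne\emptyset$ then, for some $h_0\in H$, the pairs $\{\phi_w(h_0),\phi_w(h)\}$ with $w\in W$ and $h\in H\sm\{h_0\}$ are all distinct.
\item For all $x\ne y$ we have $\sum_{b\in S\sm H}d_b\one[y\in\phi_{w_b(x)}(S)]=O(\gamma n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order $S$ with parents before children, and let $h_0$ be the first vertex of $H$. Put $k_a=0$ for $a\in H$. For the other $a$ in turn choose an integer $k_a\in[1,\gamma m]$. Avoid any value of $k_a$ that has already been chosen at least $4\gamma m$ times. If the parent $b$ of $a$ is in $S$, do the same for the difference $k_a-k_b$. Each rule excludes at most $\gamma m/3$ values, so this is possible. Every value and every difference then occurs $O(\gamma m)$ times, including the contributions of $H$.

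For each $a$ in order, and each block $I$ in turn, define $\phi_w(a)$ for $w\in I$ by a perfect matching from $I$ to $I_a=I+3mk_a$. If $a$ has a parent $b\in S$, join $w$ to $y$ when $\phi_w(b)y\in G$. Otherwise use the complete bipartite graph. In either case the graph is $(p/20)$-robust.

Forbid $wy$ if it would repeat a vertex in copy $w$, reuse an edge of $G$, or repeat a pair in (iii). A repeated vertex can only come from some $a'$ with $k_{a'}=k_a$. A reused edge can only come from a tree edge with difference $\pm(k_a-k_b)$. Each such vertex or edge, and each member of $H$, forbids a graph of maximum degree at most $2$. So the forbidden graph has maximum degree $O(\gamma m)$. Let two edges conflict if they give the same edge of $G$ or the same pair in (iii). Choosing the matching by Lemma \ref{hall} gives (i)--(iii), and each $wy$ is chosen with probability $O(1/m)$.

For (iv), fix $x\ne y$ and follow the sum as the embeddings grow. It increases by at most $2D$ in a step, and only when $x$ or $y$ is assigned. Let $g(I)=\sum_{b\notin H:\,x\in I_b}d_b$, so that $\sum_Ig(I)\le n$. Assigning $y$ to a copy in $I$ adds $O(g(I)/m)$ in expectation, and this happens $O(\gamma m)$ times for each $I$. Assigning $x$ as an image of $b\notin H$ adds $O(\gamma d_b)$ in expectation, since only $O(\gamma m)$ copies in a block contain $y$. The total is $O(\gamma n)$, so (iv) holds whp by \eqref{seq}.
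\end{proof}

\section{Approximate decomposition}\label{sec:approx}

In this section we pack $n$ copies of $T-\Lambda$ in Cases M, S and L. Choose $\eta$ with $\gamma\ll\eta\ll\eps$, and write $A\approx B$ for $A=(1\pm O(\gamma))B$. Embed $T[S]$ by Lemma \ref{core}, and let $G^*$ be the graph of unused edges. Each vertex has lost at most $2|S|$ edges, so any $j\le8$ vertices have $\approx p^jn$ common neighbours in $G^*$.

The \emph{pieces} are the components of $T-S-\Lambda$. A vertex of a piece is \emph{high} if its parent is a hub, and \emph{low} otherwise. Let there be $N_0$ low and $N_1$ high vertices; note that $N_1=0$ in Cases S and L. The edge from a high vertex to its parent is \emph{high}, and the other edges of $T-\Lambda$ that meet a piece are \emph{low}. There are $N_0\pm|S|$ low edges, and none contains a hub. By Lemma \ref{tree}(ii), each vertex of a piece has at most one neighbour in $S$, and two adjacent vertices of a piece do not both have one. Put
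\[\alpha_0=N_0/r+\eta,\qquad\alpha_1=N_1/r+\eta,\qquad\alpha_2=1-\alpha_0-\alpha_1,\qquad\rho=\alpha_0/2,\qquad q=p\alpha_0.\]
Then $\alpha_2r=\ell\pm O(\eta n)$ and $\eps\le\alpha_2\le\ell/r$.

\subsection{Random allocation}\label{sec:alloc}

If there are hubs, let $Z_w$ be the set of vertices within cyclic distance $6\gamma n$ of $w$, and call two vertices \emph{far} if their cyclic distance exceeds $10\gamma n$. If there are no hubs, let $Z_w=\phi_w(S)$ and call any two distinct vertices far. In both cases $Z_w$ contains $\phi_w(S)$ and has size $O(\gamma n)$, and each vertex lies in $O(\gamma n)$ of these sets. An edge is far if its ends are. We make the following choices using independent randomness.

\step{Labels.} Suppose there are hubs, and let $u_h=d_h/\sum_{h'\in H}d_{h'}\ge n^{-0.1}$. For each block $I$ and vertex $y\notin I$ choose a hub, taking $h$ with probability $u_h$. For $y\in I$ take $h_0$. Denote this \emph{label} by $h(x,y)$ for every $x\in I$, and put
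\[\tau(w,y)=\phi_w(h(w,y)).\]
For fixed $y$, the map $w\mapsto\tau(w,y)$ permutes each block, by Lemma \ref{core}(i),(ii). The \emph{owner} $o(x,y)$ of an ordered pair $(x,y)$ is the unique $w$ with $\tau(w,y)=x$. Thus distinct pairs ending at $y$ have distinct owners.

\step{Colours.} Give each pair of vertices a uniformly random direction. Colour it \emph{low}, \emph{high} or \emph{spare} with probabilities $\alpha_0$, $\alpha_1$ and $\alpha_2$. Let $G_0$ be the graph of low edges of $G^*$.

\step{Places.} Consider a place $(w,y)$ with $y\notin Z_w$. In Case L it is \emph{blocked} if $\tau(w,y)\to y$. In Case M with hubs it is blocked if $\tau(w,y)\to y$ and this pair is high. If there are no hubs it is never blocked. So it is blocked with probability $\beta=1/2$, $\alpha_1/2$ or $0$ respectively. Toss a coin for each place, with success probability $\rho/(1-\beta)$. An unblocked place $(w,y)$ with $y\notin Z_w$ is \emph{free} if its coin succeeds, and \emph{reserved} otherwise.

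\medskip

These two states have probabilities $\rho$ and $\delta=1-\beta-\rho$. We have $\delta\ge1/2$ in Cases M and S, and $\delta\ge\eps/2$ in Case L. Let $R(w)$ be the set of $y$ for which $(w,y)$ is reserved.

For each vertex $a$ of a piece we define a \emph{candidate set} $C(w,a)\subseteq V\sm Z_w$ and a density $c_a$.
\begin{itemize}
\item If $a$ is high with parent $h$, then $y$ is a candidate if $h(w,y)=h$ and $\phi_w(h)\to y$ is a high edge of $G^*$. Put $c_a=u_hp\alpha_1/2$.
\item If $a$ is low with a neighbour $b\in S$, then $y$ is a candidate if $(w,y)$ is free and $\phi_w(b)y\in G_0$. Put $c_a=\rho q$.
\item Otherwise $y$ is a candidate if $(w,y)$ is free. Put $c_a=\rho$.
\end{itemize}

We shall meet three kinds of sums determined by this allocation.

(a) \emph{Sums over a vertex $y$, with at most two copies and boundedly many vertices fixed.} Discard the fixed vertices and those in the relevant sets $Z_w$. The term for $y$ depends only on labels and coins with second coordinate $y$, and on pairs joining $y$ to discarded vertices. So the terms are independent and Chernoff's bounds apply.

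(b) \emph{Sums over $w$, with at most two vertices fixed.} There are $O(\sqrt n)$ relevant labels, each affecting $O(\sqrt n)$ terms, and $O(n)$ relevant pairs and coins, each affecting $O(1)$ terms. By McDiarmid's inequality, whp the sum is within $n^{0.8}$ of its mean.

(c) \emph{Sums over $b\in S\sm H$, with weights at most $D+1$ and total weight $O(n)$.} Here the terms will be independent given the labels, so whp the sum is within $n^{0.96}$ of its mean.

For $b\in S\sm H$, let $g_b\le d_b+1$ be the number of neighbours of $b$ in pieces.

\begin{lemma}\label{counts}
The following hold whp for all copies $w$, distinct $x,y\in V$, and vertices $a$ of pieces.
\begin{enumerate}
\item Any $j\le2$ vertices outside $Z_w$ have $\approx q^jc_an$ common $G_0$-neighbours in $C(w,a)$.
\item If $va$ is an edge of a piece, then $\approx c_vc_an$ copies $w'$ have $x\in C(w',v)$ and $y\in C(w',a)$.
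\item $\sum_bg_b\one[(w_b(x),y)\text{ is free}]\le\rho\sum_bg_b+\gamma n$. If $x,y$ are far, this sum is $\rho\sum_bg_b\pm O(\gamma n)$.
\item $\sum_bg_b\one[\phi_w(b)y\in G_0]\le\alpha_0\sum_bg_b+\gamma n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) are sums of types (a) and (b). Within any one term the conditions concern distinct pairs of vertices, because low vertices are not adjacent to hubs. Their probabilities therefore multiply. In (i), adjacency in $G^*$ is required to at most three fixed vertices, so typicality gives the stated mean. In (ii), at most one of $v,a$ has a neighbour $b\in S$. The corresponding adjacency holds for $\approx pn$ copies, by Lemma \ref{core}(i). In both parts the mean has order at least $n^{0.9}$, so the deviations are negligible.

Parts (iii) and (iv) have type (c). For the lower bound in (iii), we need the vertices $b$ with $y\in Z_{w_b(x)}$ to have total weight $O(\gamma n)$. If there are hubs then there is no such $b$, by Lemma \ref{core}(ii). Otherwise we use Lemma \ref{core}(iv).
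\end{proof}

We fix an allocation satisfying Lemma \ref{counts} and the further whp estimates on the allocation given in Sections \ref{sec:left}--\ref{sec:large}.

\subsection{Random embeddings}

There is one task for each copy $w$ and piece. Its option is an embedding $f$ of the piece, generated from the top down. Choose $f(a)$ uniformly from $C(w,a)$, subject to $f(v)f(a)\in G_0$ if the parent $v$ of $a$ is in the piece. At the end, condition on $f$ being injective.

\begin{lemma}\label{prob}
Any $j$ specified vertices of the piece take specified images with probability $O_*(n^{-0.9j})$. If $y\in C(w,a)$ then $\PP(f(a)=y)\approx1/c_an$. If also the parent $v$ of $a$ is in the piece, $x\in C(w,v)$ and $xy\in G_0$, then $\PP(f(v)=x,f(a)=y)\approx1/(qc_vc_an^2)$.
\end{lemma}

\begin{proof}
First omit the conditioning. Lemma \ref{counts}(i) gives the first statement, and the second when $a$ is the top vertex. Now let $a$ have its parent $v$ in the piece. Given all choices before $f(v)$, the same lemma gives $\PP(f(v)y\in G_0)\approx q$. The only exception is when the parent of $v$ was mapped to $y$, which has probability $O_*(n^{-0.9})$. Given any value of $f(v)$ adjacent to $y$ in $G_0$, we choose $f(a)=y$ with probability $\approx1/(qc_an)$. This proves the second statement, and the third follows from it. The argument looks back only two steps, so the errors do not depend on $K$.

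The probability that $j$ specified vertices take specified distinct images and $f$ is not injective is $O_*(n^{-0.9j-0.8})$. For $j\le2$ this is $o(n^{-j})$, so the conditioning preserves all the estimates.
\end{proof}

\subsection{Loads}

The resources used by $f$ are the images of all low and high edges meeting the piece, and the places $(w,f(a))$ for \emph{low} vertices $a$. There are at most $k=3K$ of them.

Any selection gives a packing of $n$ copies of $T-\Lambda$. Indeed, low vertices occupy free places and high vertices occupy blocked places. Two high vertices cannot occupy the same place $(w,y)$, as both would use the edge $\tau(w,y)y$. No spare edge or reserved place is used.

\begin{lemma}\label{loads}
All loads are at most $1-\eta/2$, and all joint loads are $O_*(n^{-0.1})$. A far edge of $G^*$ has load at least $1-\eta/\alpha_0-\sqrt\gamma$ if it is low, and at least $1-\eta/\alpha_1-\sqrt\gamma$ if it is high.
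\end{lemma}

\begin{proof}
We use Lemmas \ref{counts} and \ref{prob} throughout, and note that $N_i/(\alpha_ir)=1-\eta/\alpha_i$.

Let $xy\in G_0$. Each edge $va$ of a piece contributes $\approx c_vc_an/(qc_vc_an^2)=1/qn$ to its load in each of the two directions. The low edges $ba$ with $b\in S$ mapped to $x$ contribute
\[\approx\frac1{\rho qn}\sum_bg_b\one[(w_b(x),y)\text{ is free}],\]
and similarly with $x,y$ exchanged. So if $x,y$ are far, the load is $2N_0/qn\pm O(\gamma/\eta^2)=N_0/(\alpha_0r)\pm\sqrt\gamma$. The upper bound holds even if they are not far.

If $N_1=0$ then high edges have load $0=1-\eta/\alpha_1$. Otherwise a high edge $x\to y$ can be used only in copy $w=o(x,y)$, by the $d_h$ high children of $h=h(x,y)$. Its load is zero if $y\in Z_w$, which cannot happen for a far edge. If $y\notin Z_w$, its load is $\approx2d_h/(u_hp\alpha_1n)\approx N_1/(\alpha_1r)$.

A free place $(w,y)$ has load
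\[\approx\frac{N_0-\sum_bg_b}{\rho n}+\frac{\sum_bg_b\one[\phi_w(b)y\in G_0]}{\rho qn}\le\frac{N_0}{\rho pn}+O(\gamma/\eta^2),\]
so its load is at most $N_0/(\alpha_0r)+\sqrt\gamma$.

For the joint load of two resources, specify which edges or vertices of a piece they represent. There are $O_*(1)$ choices for each piece. If both are edges inside the piece, then at least three images are specified, and the total is $O_*(n^2\cdot n^{-2.7})$. In all other cases $w$ is determined, either by a place or by the image of a vertex of $S$. If at least two images in the piece are specified, the total is then $O_*(n\cdot n^{-1.8})$. The only remaining possibility is a place $(w,y)$ and an edge $\phi_w(b)y$, both arising from one low neighbour of $b$. There are $g_b\le D+1$ such neighbours, each mapped to $y$ with probability $O_*(1/n)$.
\end{proof}

A single task uses a given resource with probability $O_*(n^{-0.9})$. So Lemma \ref{round}, with $\eta/2$ in place of $\eta$, gives the required packing. We apply it once, with all of the $O(n^2)$ tests specified in the next section.

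\section{Exact decomposition}

We first record that the approximate decomposition leaves few edges apart from the spare ones. We then complete it in Cases M and S, and in Case L. Case P is treated last and does not use the allocation of Section \ref{sec:alloc}.

\subsection{Leftover graph}\label{sec:left}

Let $L$ be the graph of unused edges that are not spare. Suppose $g:G^*\to[0,1]$ is supported on far edges and is independent of the colours. Write $g(F)$ for its sum over a graph $F$. By Lemma \ref{loads}, a far edge falls short of load $1$ by at most $\eta/\alpha_i+\sqrt\gamma$ when it has the colour of probability $\alpha_i$, for $i=0,1$. So by Chernoff's bound, whp
\begin{equation}\label{slack}
\sum_{e\text{ not spare}}g(e)(1-\lambda(e))=O(\eta g(G^*)+n^{0.05}).
\end{equation}
The test that sums $g$ over the edges of an option then gives
\begin{equation}\label{left}
g(L)=O(\eta g(G^*)+n^{0.05}).
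\end{equation}
Taking $g$ to be the indicator of the far edges at a vertex, we see that $L$ has maximum degree $O(\eta n)$.

\subsection{Small stars}\label{sec:small}

Suppose we are in Case M or S. Let $s(w,x)\le D$ be the number of leaves in $\Lambda$ whose parent is mapped to $x$ by $\phi_w$, and let $s(x)=\sum_ws(w,x)$.

\begin{lemma}\label{slots}
The packing can be chosen so that for all $w$ and all $x\ne y$,
\[s(x)=\ell\pm O(\eta n),\qquad\sum_{w':\,y\in R(w')}s(w',x)\ge\ell/3,\qquad\sum_{z:\,zy\text{ is an unused edge}}s(w,z)=O(\eps\ell).\]
\end{lemma}

\begin{proof}
In Case S, let $\ell_b\le d_b$ be the number of children of $b$ in $\Lambda$. Lemma \ref{core}(i) gives $s(x)=\ell$. The second sum is $\sum_b\ell_b\one[y\in R(w_b(x))]$. It has type (c), and its mean is $\delta\ell\pm O(\gamma n)$ by Lemma \ref{core}(iv). The contribution of spare edges to the third sum also has type (c), with mean at most $\alpha_2\ell=O(\eps\ell)$. For the contribution of $L$, apply \eqref{left} with $g(\phi_w(b)y)=\ell_b/D$.

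In Case M, let $a$ be a parent of a leaf in $\Lambda$. By (b), whp $\approx c_an$ copies $w'$ have $x\in C(w',a)$, and $\approx\delta c_an$ of them also have $y\in R(w')$. By (a), whp at most $3\alpha_2c_an$ vertices $z\in C(w,a)$ form a spare pair with $y$. (Conditioning on $zy$ being spare at most doubles the probability that $z\in C(w,a)$, as $\beta\le1/2$.)

We use three tests: $s(x)$, the second sum, and the number of parents of $\Lambda$ in copy $w$ whose image does not form a spare pair with $y$. By Lemma \ref{prob}, their means are $\approx\ell$, $\approx\delta\ell$ and at least $(1-4\alpha_2)\ell$. This gives the first two lower bounds. It also gives the third estimate, as $s(w,z)\le1$ and $L$ has maximum degree $O(\eta n)$.

It remains to bound $s(x)$ from above in Case M. Let $U$ be the number of edges at $x$ used by the selection, and let $\mu=\sum_{e\ni x}\lambda(e)$. By \eqref{slack}, there are at most $\mu+O(\eta n)$ edges of $G^*$ at $x$ that are not spare, so $U\le\mu+O(\eta n)$. Every vertex of a piece uses an edge, so $U-s(x)$ is the value of a test. Hence $U-s(x)\ge\mu-\ell-O(\eta n)$, as required.
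\end{proof}

There are $n\ell=\sum_xs(x)$ unused edges. We orient them so that each $x$ has outdegree $s(x)$. Start with their random directions. By (a), whp the following hold.
\begin{itemize}
\item Each $x$ has $\approx\alpha_2r$ spare outneighbours in $G^*$. If $x\notin\phi_w(H)$ then $\approx\delta\alpha_2r$ of them lie in $R(w)$.
\item Any distinct $x,z$ are joined by at least $\eps^2n/2$ spare paths $x\to y\to z$ in $G^*$.
\item $|R(w)|\approx\delta n$ and $|R(w)\cap R(w')|\approx\delta^2n$ for $w\ne w'$.
\end{itemize}
In particular, all outdegrees are correct up to $O(\eta n)$. While some $x$ has too large an outdegree and some $z$ too small, reverse a path $x\to y\to z$. Avoid the $O(\sqrt\eta n)$ vertices $y$ that have already been used $\sqrt\eta n$ times as a middle vertex. Only $O(\sqrt\eta n)$ edges are ever reversed at a vertex, so a suitable path always exists.

For each $x$, form a bipartite graph $B_x$. One part is the outneighbourhood of $x$, and the other has $s(w,x)$ \emph{slots} for each $w$. Join a slot of $w$ to $y$ if $y\in R(w)$. This graph is $(1/50)$-robust. The minimum degree follows from the first item above and Lemma \ref{slots}. The condition on sets follows from the third item and Lemma \ref{mix}, applied between the slots and all of $V$, since each copy has at most $D$ slots.

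Process the vertices $x$ in turn. Embed the leaves at $x$ by a random perfect matching of $B_x$ from Lemma \ref{hall}, forbidding places used in earlier steps. Stop if the forbidden graph has maximum degree above $50^{-5}s(x)$.

The step at $x$ uses $(w,y)$ with conditional probability $O(s(w,x)/\ell)$, and only if $x\to y$. By Lemma \ref{slots}, these probabilities sum to $O(\eps)$ for each place. Now each degree in the forbidden subgraph of a fixed $B_x$ is a weighted count of used places, with total weight at most $s(x)$. It increases by at most $D$ in a step, since a step gives at most $D$ leaves to each copy and gives each $y$ to at most one copy. By \eqref{seq}, whp all these degrees remain $O(\eps s(x))$. As $\eps\ll p$, whp the process never stops early. This proves Theorem \ref{main} in Cases M and S.

\subsection{Large stars}\label{sec:large}

In Case L we give every unused edge to its owner, and then correct the sizes of the stars. Call $(x,y)$ \emph{valid} if $y\notin\phi_{o(x,y)}(S)$.

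\begin{lemma}
If $x\ne y$ and $(x,y)$ is not valid, then $(y,x)$ is valid, $x\in Z_{o(y,x)}$, and $x,y$ are not far.
\end{lemma}

\begin{proof}
Let $w=o(x,y)$, which lies in the block of $x$, and let $y=\phi_w(a)$. By Lemma \ref{core}(ii), either $a\in H$ and $x,y$ share a block, or they lie in different blocks and $y-x\in[m,5\gamma n]$. This gives the last two statements. Suppose $(y,x)$ is not valid either. The second alternative cannot hold in both directions, so $x,y$ share a block and both labels are $h_0$. Then $\{x,y\}$ occurs twice in Lemma \ref{core}(iii), a contradiction.
\end{proof}

Give each unused edge its random direction, reversing it if that is not valid. Add each resulting edge $x\to y$ to copy $w=o(x,y)$, as a leaf $y$ at the hub $h(x,y)$. No other edge gives rise to the place $(w,y)$, and $y\notin\phi_w(S)$. Also, this place is blocked or has $y\in Z_w$, so it is neither free nor reserved. We have therefore decomposed $G$ into $n$ trees that differ from $T$ only in the numbers of leaves at hubs. All reserved places are still unused.

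The \emph{star} $(x,h)$ consists of the edges just added at $h$ in copy $w_h(x)$. It should have $d_h=u_h\ell$ edges. By Chernoff's bounds, whp $\approx u_hn$ vertices $y$ have $h(x,y)=h$. Of these, $O(\gamma u_hn)$ are not far from $x$, and $\approx u_h\alpha_2r$ are spare outneighbours of $x$ in $G^*$. Applying \eqref{left} to the far edges $xy$ with $h(x,y)=h$, we find that the star has $d_h\pm O(\eta u_hn)$ edges.

A \emph{chain} from a star $(x,h)$ to a star $(x',h')$ is a walk $x\to y\to z\to x'$ of spare edges of $G^*$ with three properties: $h(x,y)=h$; the vertices $y,z$ are far from each other and from $x,x'$; and the places
\[(o(y,z),x),\qquad(o(z,x'),y),\qquad(w',z)\]
are reserved, where $w'=w_{h'}(x')$. To apply the chain, move $xy$ to the star that contained $yz$, move $yz$ to the star that contained $zx'$, and move $zx'$ to $(x',h')$. The new leaves occupy the three reserved places. The star $(x,h)$ loses one edge, the star $(x',h')$ gains one, and all other sizes are unchanged.

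\begin{lemma}
Whp there are at least $\eps^7u_hn^2$ chains from each $(x,h)$ to each $(x',h')$.
\end{lemma}

\begin{proof}
Reveal the labels. Whp $\approx p^3u_hn^2$ pairs $(y,z)$ satisfy the conditions on labels, distances and adjacency in $G^*$. For such a pair, reserving the three places requires three coins to fail, and requires directions $x\to y'$, $y\to z'$ and $z\to x''$ for certain $y',z',x''$ in the blocks of $y,z,x'$. By the distance conditions, the six pairs involved can coincide only through $y'=y$, $z'=z$ or $x''=x'$, and then the required directions agree. So $(y,z)$ gives a chain with probability at least $(\alpha_2\delta/2)^3\ge\eps^6/64$.

The owner maps are bijections. Hence $O(n)$ of the pairs and coins affect $O(n)$ choices of $(y,z)$ each, and the other $O(n^2)$ affect $O(1)$ each. By McDiarmid's inequality, whp the number of chains is within $n^{1.6}$ of its mean. This suffices as $u_h\ge n^{-0.1}$.
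\end{proof}

Pair the units of surplus in the stars with the units of deficit. Each pair is a task, whose option is a uniformly random chain between its two stars. The resources are the three edges and three places of the chain. Put $\theta=\eta/\eps^7$. We claim that all loads are $O(\theta)$.

Fix $x,y$ and let $h=h(x,y)$. Only $O(\eta u_hn)$ tasks can begin with $x\to y$. So if we specify one vertex $z$ for each task, the expected number of tasks that begin with $x\to y\to z$ is $O(\theta/n)$. Summing over $z$ bounds the load of $xy$ as a first edge, and summing over $x$ bounds the load of $yz$ as a second edge. For a first place $(w,x)$, sum over $z$ with $y=\tau(w,z)$. For a second place $(w,y)$, sum over $x$ with $z=\tau(w,x')$. Finally, a task chooses a given $z$ with probability $O(1/\eps^7n)$, and only $O(\eta n)$ tasks have a given $x'$ or a given $w'$. This deals with third edges and third places.

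By Lemma \ref{lll} we can choose the chains to share no edges or places. Applying them all proves Theorem \ref{main} in Case L.

\subsection{Paths}\label{sec:paths}

In Case P we choose new constants with $\eps_1\ll1/K\ll\eta\ll\nu\ll\sigma\ll p$. The tree has at most $4\eps_1n$ vertices of degree other than $2$, and the remaining vertices form at most $4\eps_1n$ paths. From these take as many vertex-disjoint paths $P_1,\dots,P_t$ with $K$ edges as possible. Let $S$ consist of all vertices not interior to any $P_i$. Then $|S|\le2n/K$ and $r-2n/K\le tK\le r$.

\step{Step 1: the core and parity.}
Fix a leaf $z$ of $T$, and note that its parent $z'$ lies in $S$. Embed $T[S\sm\{z\}]$ by Lemma \ref{core}, with $H=\emptyset$, zero weights and $\gamma=\sigma$. Form a multiset $Y$ of size $n$ as follows. Include each vertex of even degree in $G$ once. Pair up the vertices of odd degree, and include a random member of each pair twice.

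Join $w\in W$ to $y\in Y$ if $\phi_w(z')y\in G$. By Chernoff's bound and Lemma \ref{mix}, whp this graph is $(p/20)$-robust. Forbid repeated vertices and used edges; these have maximum degree $O(n/K)$. Let two choices for different copies conflict if they give the same edge of $G$. Lemma \ref{hall} now defines all $\phi_w(z)$. Let $G^*$ be the graph of unused edges.

The sum of $\deg_T(a)$ over $a\in S\sm\{z\}$ is odd, and each $x$ plays $z$ a number of times congruent to $\deg_G(x)+1$ modulo $2$. Consequently, \emph{if we complete the packing with the $P_i$ replaced by paths of arbitrary lengths, then the unused graph has even degrees.}

\step{Step 2: spare triangles.}
By random sampling, choose $Q\subseteq G^*$ with maximum degree at most $2\nu n$ in which any two vertices have at least $\nu^3n$ common neighbours. Greedily extend the edges of $Q$ to edge-disjoint triangles, using edges of $G^*\sm Q$. Avoid as an apex the at most $\sqrt\nu n$ vertices that have already been an apex $\sqrt\nu n$ times. The union of the triangles then has maximum degree at most $3\sqrt\nu n$ throughout, so an apex is always available. Call this union $Q^+$ and set it aside.

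\step{Step 3: spokes.}
Fix a set $W'$ of $2\lceil\sigma n\rceil$ \emph{special} copies. Independently for each $w\in W'$, choose a uniformly random $c_w\in\mathbb Z_n$ and disjoint sets $E_w,R_w\subseteq V\sm\phi_w(S)$. Each eligible vertex independently joins $E_w$ with probability $\sigma$, or $R_w$ with probability $\sigma$, or neither. Whp these sets have size at most $2\sigma n$. If no other special copy chose $c_w$, the \emph{spokes} of $w$ are the edges $xy\in G^*\sm Q^+$ with $x,y\in E_w$ and $x+y=c_w$. Otherwise $w$ has no spokes. The spokes of a copy form a matching, and no edge is a spoke of two copies.

Call $x$ a \emph{centre} for a cycle $v_1\dots v_j$ if, for each $i$ modulo $j$, the edge $xv_i$ is a spoke of a copy $w_i$ and $v_{i+1}\in R_{w_i}$. We claim that whp every cycle with $j\le8$ has at least $\sigma^{33}n$ centres. Its vertices have at least $p^8n/2$ common neighbours $x$ in $G^*\sm Q^+$. For each such $x$ there are at least $(\sigma n)^j$ choices of distinct $w_1,\dots,w_j\in W'$ with $x,v_i,v_{i+1}\notin\phi_{w_i}(S)$. Each choice makes $x$ a centre with probability at least $n^{-j}\sigma^{3j}/2$, and these events are disjoint. So the expected number of centres is at least $p^8\sigma^{32}n/4$. Changing the choices of one copy affects at most $16$ vertices $x$, so the claim follows from McDiarmid's inequality. Fix such an outcome.

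\step{Step 4: switches and special paths.}
A \emph{special path} is a pair $(w,i)\in W'\times[t]$. Put $k=\lceil\sigma n/t\rceil=O(\sigma K)$. Distribute the spokes of each special copy among its paths, at most $k$ to each.

Split $W'$ into halves. Take an $8$-regular bipartite multigraph $\Gamma$ between the special paths of the two halves, such that at least $|X|$ edges leave every set $X$ of at most half the vertices. Such expanders exist in every size. For example, \cite[Theorem 1.1]{MSS} gives one with second eigenvalue at most $2\sqrt7$, and $(8-2\sqrt7)/2>1$. Any absolute degree bound would serve equally well.

For each edge of $\Gamma$, choose $2k$ triangles in $G^*\sm Q^+$, called \emph{switches}. A switch $xyv$ offers two routes from $x$ to $v$, of lengths $1$ and $2$. Give one route to each of the two special paths, so that each gets the longer route $k$ times. We require the switches to be edge-disjoint from each other and from the spokes. We also require those involving copy $w$ to be vertex-disjoint and to avoid $\phi_w(S)\cup E_w\cup R_w$. They can be chosen greedily, as at each stage we exclude $O(\sigma n)$ vertices and $O(\sigma n)$ edges at each vertex.

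Choose integers $f(w,i)\in[0,k]$ with sum $|Q^+|+\lceil\eta n^2\rceil$. This is possible since $kt|W'|\ge\sigma^2n^2$. We now embed each special path $(w,i)$ between its prescribed ends, with length $K-f(w,i)$ and containing its spokes and routes. There are at most $17k$ of these, so it suffices to link them in sequence by paths of prescribed lengths at least $3$. The interiors of these links must avoid $R_w$, the spokes and switches of $w$, and the vertices already used by $w$. Their edges must avoid $Q^+$ and all edges already assigned.

This too can be done greedily. At most $r+O(\sigma n)$ vertices are excluded. Each special copy uses at most two path edges at any vertex, so $O(\sigma n)$ edges are excluded there. Hence every vertex has at least $pn/3$ available neighbours, and we can extend a link until three edges remain. By Lemma \ref{mix}, the available neighbourhoods of its two ends are joined by at least $p^3n^2/20$ edges of $G$. Only $O(\sigma n^2)$ of them are excluded, so the link can be closed.

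\step{Step 5: the other paths.}
Let $G'$ consist of the unused edges outside $Q^+$, and put $n'=n-|W'|$. Then $G\sm G'$ has maximum degree $O(\sigma n)$, and
\[|G'|=n'tK+\lceil\eta n^2\rceil.\]
For each $w\notin W'$ and $i\in[t]$ we have a task, whose option is a path $v_0\dots v_K$ between the prescribed ends. Let $G_w=G'-\phi_w(S)$. Take $v_2\dots v_{K-2}$ to be a stationary simple random walk in $G_w$. Choose $v_1$ and $v_{K-1}$ uniformly among the appropriate common $G'$-neighbours outside $\phi_w(S)$. Each vertex takes any given value with probability $O(1/n)$ given the earlier choices. Condition on the vertices being distinct, an event of probability $1-O_*(1/n)$. The resources are the edges and the interior places.

Before conditioning, each edge of the walk is uniform in $G_w$, and $|G_w|\ge|G'|-2n^2/K$. The first two and last two edges of the paths contribute $O(t/n)=O(1/K)$ to the load of any edge, by Lemma \ref{core}(i). So edges have load at most
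\[\frac{n'tK}{|G'|-2n^2/K}+O(1/K)\le1-\eta.\]
Places have load at most $(1+O(\sigma))tK/n+O(1/K)\le2/3$. The joint loads are $O_*(1/n)$, by the last paragraph of the proof of Lemma \ref{loads}: now each specified image costs a factor $O_*(1/n)$, and each vertex of $S$ is an end of at most one $P_i$.

For each $x$, take the test that counts edges at $x$. Each vertex lies in at most $|S|+1$ of the sets $\phi_w(S)$, so the mean of this test is at least
\[\sum_{w\notin W'}\frac{t(K-4)\deg_{G_w}(x)}{|G'|}-o(n)\ge\deg_{G'}(x)-O(\eta n).\]
Lemma \ref{round} therefore embeds all these paths, and leaves a graph $L\subseteq G'$ of maximum degree $O(\eta n)$. It has $\lceil\eta n^2\rceil$ edges, and its degrees are even by Step 1.

\step{Step 6: short cycles.}
We decompose $L\cup Q^+$ into cycles of length at most $8$. First decompose $L$ into cycles. For each cycle $v_0\dots v_{j-1}$ and each $1\le i<j/2$, choose a path of length $2$ in $Q$ from $v_i$ to $v_{j-i}$, called a \emph{rung}. Each vertex is an end of $O(\eta n)$ rungs, so uniformly random choices put load $O(\eta/\nu^3)$ on each edge of $Q$. By Lemma \ref{lll} we may take all the rungs to be edge-disjoint.

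The other four edges of the two triangles on a rung form a trail with the same ends, its \emph{detour}. Combine the first rung with $v_1v_0v_{j-1}$. Combine the $i$th detour with rung $i+1$ and the edges $v_iv_{i+1}$ and $v_{j-i}v_{j-i-1}$. Combine the last detour with the one or two remaining edges of the cycle. These are closed trails of length at most $8$. Splitting them into cycles, and adding the untouched triangles of $Q^+$, gives the required decomposition.

\step{Step 7: inserting the cycles.}
Fix a cyclic order on each of these short cycles $v_1\dots v_j$, and regard it as a task. Its option is a uniformly random centre $x$, which uses the spokes $xv_i$ and the places $(w_i,v_{i+1})$. Each vertex lies on $O(\sqrt\nu n)$ cycles. A given spoke or place can be used only by a cycle through one of its vertices, and it determines the centre for that cycle. So all loads are $O(\sqrt\nu/\sigma^{33})$, and Lemma \ref{lll} gives a selection.

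For each cycle and each $i$, replace the edge $xv_i$ in copy $w_i$ by the path $xv_{i+1}v_i$. The spokes are merely passed around the wheel, and every edge of the cycle is now used once. The new vertices in a copy $w$ are distinct and lie in $R_w$, so each copy remains embedded. Every edge of $G$ is now used exactly once.

\step{Step 8: correcting the lengths.}
Each special path has gained between $0$ and $k$ edges, and the total gain is $|L|+|Q^+|=\sum f(w,i)$. So the lengths are $K+e(w,i)$, where $|e(w,i)|\le k$ and $\sum e(w,i)=0$. For any set $X$ of special paths, $|\sum_Xe|$ is at most $k$ times the size of the smaller of $X$ and its complement. It is therefore at most $k$ times the number of edges of $\Gamma$ leaving $X$.

By the max-flow min-cut theorem, $\Gamma$ has an integer flow with net outflow $e(w,i)$ at each $(w,i)$ and at most $k$ units on each edge. Exchanging the two routes of a switch moves one unit of length from one of its paths to the other. Each edge of $\Gamma$ has $k$ switches for each direction, so we can carry out this flow. The copies remain embedded, because all three vertices of a switch were kept for it in both of its copies. Now every path has length $K$, and the proof of Theorem \ref{main} is complete. \qed

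\section{Concluding remarks}

Common neighbourhoods of more than three vertices were used only to find centres in Case P. That case also depends very little on the copies being isomorphic once their cores have been embedded. It would be interesting to know whether the same two exchanges can replace the design theory in other packing results for graphs with many bare paths, such as \cite{ABCHPT}.

\end{document}
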